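\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary derivation of the Parisi formula\\ for the ground state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the Auffinger--Chen formula for the ground state energy of the mixed $p$-spin model from the Parisi formula for the free energy, using one inequality for iterated Gaussian integrals. The same inequality constructs the zero temperature functional. No stochastic calculus, PDE regularity or compactness is needed.
\end{abstract}

\section{Introduction and main result}

Fix $h\in\mathbb{R}$ and real numbers $(c_p)_{p\geq 2}$, not all zero, with $\sum_{p\geq 2}2^pc_p^2<\infty$. The mixed $p$-spin model assigns to each $\sigma\in\Sigma_N:=\{-1,+1\}^N$ the energy
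$$
H_N(\sigma)=\sum_{p\geq 2}\frac{c_p}{N^{(p-1)/2}}\sum_{1\leq i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^N\sigma_i,
$$
where the $g_{i_1,\ldots,i_p}$ are independent standard Gaussian variables. The covariance of $H_N(\sigma^1)$ and $H_N(\sigma^2)$ is $N\xi(\sigma^1\cdot\sigma^2/N)$, with
$$
\xi(s)=\sum_{p\geq 2}c_p^2s^p.
$$

Our subject is the large $N$ behavior of the ground state energy $L_N$. It is approximated by the free energy $F_N(\beta)$ at inverse temperature $\beta>0$. These are
$$
L_N=\max_{\sigma\in\Sigma_N}\frac{H_N(\sigma)}{N},\qquad
F_N(\beta)=\frac{1}{\beta N}\log\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)},
$$
and since the sum has $2^N$ terms,
\begin{align}\label{soft}
L_N\leq F_N(\beta)\leq L_N+\frac{\log 2}{\beta}.
\end{align}

The limits of both quantities are described by the same equation. Let $\mathcal{U}$ be the set of nondecreasing, right continuous, integrable functions $\gamma:[0,1)\to[0,\infty)$, with the distance $d(\gamma,\eta)=\int_0^1|\gamma(s)-\eta(s)|ds$. Let $\mathcal{U}_d$ consist of those that take finitely many values. For $\gamma\in\mathcal{U}_d$ and a $1$-Lipschitz function $f$ on $\mathbb{R}$, write $\Psi_\gamma^f$ for the Cole--Hopf solution of the Parisi PDE
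\begin{align}\label{pde}
\partial_t\Psi=-\frac{\xi''(t)}{2}\Bigl(\partial_{xx}\Psi+\gamma(t)(\partial_x\Psi)^2\Bigr),\qquad \Psi(1,x)=f(x).
\end{align}
This is a finite composition of Gaussian integrals, written out in \eqref{rec} below.

At positive temperature the boundary condition is $f_\beta(x)=\beta^{-1}\log (2\cosh\beta x)$. Put $\mathcal{M}_d=\{\alpha\in\mathcal{U}_d:\alpha\leq 1\}$. Its elements are the distribution functions, restricted to $[0,1)$, of finitely supported probability measures on $[0,1]$. For $\alpha\in\mathcal{M}_d$, set
$$
\mathcal{P}_\beta(\alpha)=\Psi_{\beta\alpha}^{f_\beta}(0,h)-\frac12\int_0^1s\xi''(s)\beta\alpha(s)ds.
$$
The Parisi formula \cite{Parisi} states that for each $\beta>0$,
\begin{align}\label{parisi}
F(\beta):=\lim_{N\to\infty}F_N(\beta)=\inf_{\alpha\in\mathcal{M}_d}\mathcal{P}_\beta(\alpha)\quad\text{a.s.}
\end{align}
It is a theorem of Talagrand \cite{Talagrand} for even $\xi$ and of Panchenko \cite{Panchenko} in general. Both papers work with step functions, as we do, and treat $\e F_N(\beta)$; the almost sure form follows by Gaussian concentration. Formula \eqref{parisi} is also the starting point of \cite{AC}, and it is the only result that we use without proof.

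At zero temperature the boundary condition is $f(x)=|x|$, and we write simply $\Psi_\gamma$ for the solution. Corollary \ref{cor:lip} below shows that $\gamma\mapsto\Psi_\gamma(t,x)$ extends uniquely from $\mathcal{U}_d$ to a continuous function on $\mathcal{U}$. For $\gamma\in\mathcal{U}$, set
$$
\mathcal{P}(\gamma)=\Psi_\gamma(0,h)-\frac12\int_0^1s\xi''(s)\gamma(s)ds.
$$
We give a new proof of the following result of Auffinger and Chen \cite[Theorem 1]{AC}.

\begin{theorem}[Parisi formula at zero temperature]\label{thm}
Almost surely, the limit $GSE:=\lim_{N\to\infty}L_N$ exists and
$$
GSE=\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma).
$$
\end{theorem}

Formulas of this kind were found for spherical models by Chen--Sen \cite{CS} and Jagannath--Tobasco \cite{JT}, and for general finite spin sets by Jagannath--Sen \cite{JS}. The upper bound in Theorem \ref{thm} goes back to Guerra \cite{G}. The proof in \cite{AC} has two parts. The first represents the solution of \eqref{pde} as the value of a stochastic control problem, which gives the continuity in $\gamma$ needed to define $\mathcal{P}$. The second extracts a limit of the rescaled minimizers of $\mathcal{P}_\beta$ as $\beta\to\infty$ and uses a special choice of controls to cancel the mass that accumulates at $1$.

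The second part can be avoided by comparing the boundary conditions $f_\beta$ and $|x|$ while keeping the coefficient $\gamma=\beta\alpha$ fixed. This idea is due to Chen--Panchenko--Subag \cite[Lemma 14]{CPS}, who apply it to the generalized TAP functional, and we take it from them. Their argument, specialized to zero magnetization and combined with \eqref{parisi}, is the shortest earlier route to Theorem \ref{thm} that we know. It still depends on the first part, since it quotes the construction and the Lipschitz continuity of $\Psi_\gamma$ from \cite{AC,CHL}. Aronow--Lopatto \cite{AL} use the same comparison for a constrained Parisi formula, and they too construct the zero temperature functional by stochastic control.

What we add is the removal of the control problem. The Cole--Hopf recursion is unchanged when its steps are subdivided. On a short step, its dependence on $\gamma$ is governed by the variance of a Lipschitz function of one Gaussian variable, and a crude bound on that variance is enough. In Section \ref{sec2} this gives one inequality that compares both the coefficients and the boundary conditions of two solutions. Section \ref{sec3} reads off Theorem \ref{thm}.

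\begin{remark}
Theorem \ref{thm} concerns the value of the infimum, and our proof uses no minimizer at any temperature. For the existence and uniqueness of a minimizer of $\mathcal{P}$, which we do not address, see \cite{AC,CHL}.
\end{remark}

\section{Comparison inequality for the Parisi PDE}\label{sec2}

Let $z$ be a standard Gaussian variable. For $v\geq 0$ and a $1$-Lipschitz function $\phi$, define
$$
T_{m,v}\phi(x)=\frac1m\log\e\, e^{m\phi(x+\sqrt{v}z)}\quad (m>0),\qquad T_{0,v}\phi(x)=\e\,\phi(x+\sqrt{v}z).
$$
By monotonicity of the expectation, for every constant $a$,
\begin{align}\label{mono}
\phi\leq\psi+a\quad\Longrightarrow\quad T_{m,v}\phi\leq T_{m,v}\psi+a.
\end{align}
Applying this to $\phi(\cdot+y)\leq\phi+|y|$ shows that $T_{m,v}\phi$ is again $1$-Lipschitz. The Cole--Hopf solution of \eqref{pde} is given by $\Psi_\gamma^f(1,\cdot)=f$ and the recursion
\begin{align}\label{rec}
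\Psi_\gamma^f(s,\cdot)=T_{m,\,\xi'(t)-\xi'(s)}\Psi_\gamma^f(t,\cdot)\qquad\text{whenever $\gamma=m$ on $[s,t)$}.
\end{align}
Adding independent Gaussian variables gives $T_{m,v}T_{m,w}=T_{m,v+w}$, so the recursion may be run along any partition that contains the jumps of $\gamma$. Each $\Psi_\gamma^f(t,\cdot)$ is $1$-Lipschitz.

\begin{theorem}[Comparison inequality]\label{thm:comp}
Let $\gamma,\eta\in\mathcal{U}_d$, and let $f,g$ be $1$-Lipschitz with $f-g$ bounded. For all $(t,x)\in[0,1]\times\mathbb{R}$,
\begin{align}\label{comp}
\Psi_\gamma^f(t,x)-\Psi_\eta^g(t,x)\leq\sup(f-g)+\frac12\int_t^1\xi''(s)|\gamma(s)-\eta(s)|ds.
\end{align}
\end{theorem}

\begin{proof}
Let $M$ be an upper bound for $\gamma$ and $\eta$, and fix $\varepsilon>0$. We first treat a single step $v$ with $M\sqrt{v}\leq\varepsilon$. Given a $1$-Lipschitz $\phi$ and $x\in\mathbb{R}$, put
$$
Y=\phi(x+\sqrt{v}z)-\phi(x),\qquad K(\lambda)=\log\e\, e^{\lambda Y}.
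$$
Since $|Y|\leq\sqrt{v}|z|$, the function $K$ is smooth, and for $0\leq\lambda\leq M$,
$$
0\leq K''(\lambda)\leq\frac{\e\, Y^2e^{\lambda Y}}{\e\, e^{\lambda Y}}\leq C_\varepsilon v,
\qquad\text{where}\quad C_\varepsilon:=\frac{\e\, z^2e^{\varepsilon|z|}}{\e\, e^{-\varepsilon|z|}}.
$$
Now $T_{m,v}\phi(x)=\phi(x)+\int_0^1K'(rm)dr$, also when $m=0$. Hence
\begin{align}\label{step}
|T_{m,v}\phi(x)-T_{m',v}\phi(x)|\leq\frac{C_\varepsilon}{2}\,v\,|m-m'|\qquad\text{for $m,m'\in[0,M]$}.
\end{align}

Choose $t=t_0<\cdots<t_k=1$ so that $\gamma$ and $\eta$ are constant on each $[t_j,t_{j+1})$ and each $v_j=\xi'(t_{j+1})-\xi'(t_j)$ satisfies $M\sqrt{v_j}\leq\varepsilon$. Let $D_j$ be the supremum of $\Psi_\gamma^f(t_j,\cdot)-\Psi_\eta^g(t_j,\cdot)$. In the recursion \eqref{rec}, use \eqref{mono} to replace $\Psi_\gamma^f(t_{j+1},\cdot)$ by $\Psi_\eta^g(t_{j+1},\cdot)$, and then \eqref{step} to replace $\gamma(t_j)$ by $\eta(t_j)$. This gives
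$$
D_j\leq D_{j+1}+\frac{C_\varepsilon}{2}\,v_j\,|\gamma(t_j)-\eta(t_j)|
=D_{j+1}+\frac{C_\varepsilon}{2}\int_{t_j}^{t_{j+1}}\xi''(s)|\gamma(s)-\eta(s)|ds.
$$
Sum over $j$ and note that $D_k=\sup(f-g)$. Since $C_\varepsilon\to1$ as $\varepsilon\downarrow0$, we obtain \eqref{comp}.
\end{proof}

\begin{remark}
For $\phi=\psi+a$ and, more generally, when only the boundary condition changes, \eqref{mono} is the whole argument. The bound for a change of coefficient is known at positive temperature from Guerra \cite{G}. The quotient $K(m)/m$ is the one that appears in Herbst's argument \cite[Section 5.1]{L}, where it is estimated by the logarithmic Sobolev inequality. Subdividing the steps makes that inequality unnecessary here.
\end{remark}

We use Theorem \ref{thm:comp} twice, once with equal boundary conditions and once with equal coefficients.

\begin{corollary}\label{cor:lip}
For every $(t,x)$, the map $\gamma\mapsto\Psi_\gamma(t,x)$ has a unique continuous extension from $\mathcal{U}_d$ to $\mathcal{U}$, and it is Lipschitz with constant $\xi''(1)/2$. Moreover,
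\begin{align}\label{dense}
\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma)=\inf_{\gamma\in\mathcal{U}_d}\mathcal{P}(\gamma).
\end{align}
\end{corollary}

\begin{proof}
Taking $f(x)=g(x)=|x|$ in \eqref{comp} gives the Lipschitz bound on $\mathcal{U}_d$. This set is dense in $\mathcal{U}$, because $\min(n,\lfloor n\gamma\rfloor/n)\in\mathcal{U}_d$ tends to $\gamma$ in $L^1$ by dominated convergence. The extension follows. The linear term of $\mathcal{P}$ is continuous as well, which gives \eqref{dense}.
\end{proof}

\begin{corollary}\label{cor:temp}
For every $\beta>0$ and $\alpha\in\mathcal{M}_d$,
\begin{align}\label{sandwich}
\mathcal{P}(\beta\alpha)\leq\mathcal{P}_\beta(\alpha)\leq\mathcal{P}(\beta\alpha)+\frac{\log2}{\beta}.
\end{align}
\end{corollary}

\begin{proof}
The two functionals have the same linear term. The function $f_\beta$ is $1$-Lipschitz, and $|x|\leq f_\beta(x)\leq|x|+\beta^{-1}\log2$. Apply \eqref{comp} with $\gamma=\eta=\beta\alpha$ to these two boundary conditions, in both orders.
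\end{proof}

\section{Proof of the ground state formula}\label{sec3}

We let $\beta$ range over the positive integers and work on the event, of probability one, on which \eqref{parisi} holds for all of them.

\begin{lemma}[Upper bound]\label{up}
$\limsup_{N\to\infty}L_N\leq\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\mathcal{U}_d$. If $\beta\geq\sup\gamma$, then $\gamma/\beta\in\mathcal{M}_d$, so \eqref{soft}, \eqref{parisi} and \eqref{sandwich} give
$$
\limsup_{N\to\infty}L_N\leq F(\beta)\leq\mathcal{P}_\beta(\gamma/\beta)\leq\mathcal{P}(\gamma)+\frac{\log2}{\beta}.
$$
Let $\beta\to\infty$, take the infimum over $\gamma$, and use \eqref{dense}.
\end{proof}

\begin{lemma}[Lower bound]\label{low}
$\liminf_{N\to\infty}L_N\geq\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma)$.
\end{lemma}

\begin{proof}
Every $\alpha\in\mathcal{M}_d$ satisfies $\beta\alpha\in\mathcal{U}$, so \eqref{soft}, \eqref{parisi} and \eqref{sandwich} give
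$$
\liminf_{N\to\infty}L_N+\frac{\log2}{\beta}\geq F(\beta)\geq\inf_{\alpha\in\mathcal{M}_d}\mathcal{P}(\beta\alpha)\geq\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma).
$$
Let $\beta\to\infty$.
\end{proof}

\begin{remark}
The function $\beta\alpha$ is a competitor in the zero temperature problem for each fixed $\beta$. We never take its limit, so its behavior near $1$, the main difficulty in \cite{AC}, plays no role.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
By Lemmas \ref{up} and \ref{low}, $L_N$ converges almost surely to $\inf_{\gamma\in\mathcal{U}}\mathcal{P}(\gamma)$.
\end{proof}

\end{document}
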